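# Minimal templexes and a complete taxonomy by dynamical units

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mosto, Charó, Letellier and Sciamarella reduce a templex by merging cells, and decompose the resulting digraph into oscillating units (O-units) and switching units (S-units). Merging need not produce the fewest units, and it does not tell when two digraphs describe the same dynamics. We address both problems for the full set of orbits carried by the digraph. Three algebraic quantities determine every invariant of the flow that can be read from the digraph and its twists, and they can be compared in polynomial time. For hyperchaotic horseshoe flows with at least two contracting directions, they classify the flow itself near its invariant set. We give an exact formula for the least number of O-units in a class. We determine the least number of S-units up to a universal factor in all classes, and asymptotically when few O-units are needed. For a funnel with $n$ strips, this number is $(1+o(1))\log_2 n$, whereas merging leaves $n-1$.

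> A templex describes a chaotic flow by a cell complex and a digraph recording the transitions between cells. The digraph can be read as an assembly of oscillators and switches, but different Poincaré sections of one flow give different assemblies. A taxonomy must therefore identify what all these assemblies have in common. This work does so, and finds how many oscillators and switches a given class requires.

## I. INTRODUCTION

Templates describe three-dimensional chaos by branched surfaces that carry the periodic orbits [1]. They form the finest rank of the taxonomy proposed in Ref. [2]. The templex extends this description to any dimension by pairing a cell complex with a digraph [3], and it has recently received a functorial formulation [4]. Mosto *et al.* [5] introduced a reduction of the templex, followed by a decomposition into O- and S-units, and carried it out on six attractors. They left hyperchaos, and the relation between units and Lyapunov exponents, for later work.

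Their reduction keeps all joining and splitting loci, so its outcome depends on the Poincaré section. The Lorenz flow has two S-units in Ref. [5], but only one in the template of Ref. [1]. This raises two questions. Which digraphs belong together, and how small can a digraph of a given class be?

Symbolic dynamics supplies the starting point. Without twists, the determinant of Parry and Sullivan [6] and the group of Bowen and Franks [7] classify the suspended flows [8]. M. Sullivan added twists [9]. Boyle and Sullivan [10] reduced the twisted classification to elementary equivalence of matrices over a group ring. They obtained a diagonal normal form when the untwisted determinant is not divisible by four, and studied injective matrices through their cokernels. These works do not address the size of the smallest digraph in a class.

Our main results are Theorems 3 and 4 on the least numbers of units, and Theorem 2 on the meaning of the classes for flows. They rest on Theorem 1, a form of the Boyle–Sullivan classification that needs no hypothesis on the determinant. The fact that a cokernel determines a matrix, used there, belongs to the presentation theory of Guralnick and Levy [11]. We prove the case we need and claim no priority for it as a statement of algebra.

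Section II introduces the digraphs, their units and their equivalence. Section III gives the classification and the minimal forms. Section IV returns to the attractors of Ref. [5], and Section V concludes. The matrix algebra is proved in two appendices.

## II. THEORETICAL BACKGROUND

### A. Templex and dressed digraph

Twists are recorded in the ring $R=\mathbb Z[t]/(t^2-1)$. A subscript $\pm$ denotes evaluation at $t=\pm1$. A matrix $L$ over $R$ is the same as a pair $(L_+,L_-)$ of integer matrices that are congruent modulo 2. The invertible elements $\pm1,\pm t$ give all four pairs of signs.

**Definition 1.** A **dressed digraph** is a finite strongly connected digraph $G=(N,E)$, other than a single cycle, whose edges are labeled $1$ or $t$. Loops and multiple edges are allowed. The entry $A_{ij}$ of its matrix $A$ is the sum of the labels of the edges $i\to j$.

A local twist of a cell is recorded by the label $t$ on its outgoing edges. The following definition attaches flows to a dressed digraph. Write $B^p$ for the closed $p$-ball.

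**Definition 2.** A **horseshoe flow of type $(p,q)$ described by $G$** is a smooth flow in dimension $p+q+1$ with disjoint transversal boxes $B^p\times B^q$, one per node, subject to the following conditions.

- For each edge $e:i\to j$, the first-return map sends $(\alpha_e(x),y)$ in box $i$ to $(x,\omega_e(y))$ in box $j$. Here $\alpha_e$ and $\omega_e$ are smooth contracting embeddings of $B^p$ and $B^q$ into their interiors.
- The $\alpha_e$ with a common initial node have disjoint images, and so do the $\omega_e$ with a common final node.
- Both maps preserve orientation if $e$ is labeled $1$, and both reverse it if $e$ is labeled $t$.

Let $U$ be the union of the flow tubes associated with the edges. The orbits staying in $U$ form the invariant set $\Lambda$. The points whose past stays in $U$ form its unstable set $\Lambda^u$. Collapsing the stable balls gives a branched $(p+1)$-manifold with digraph $G$, which is a template when $p=1$.

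We use the disc theorem [12]. In a connected oriented manifold of dimension at least two, two finite families of disjoint smooth embeddings of the ball of full dimension, with matching orientations, differ by a compactly supported isotopy.

Every $G$ describes a flow of every type $(p,q)$ with $p,q\ge1$, by the classical horseshoe construction. Choose affine $\alpha_e,\omega_e$, place the boxes in $\mathbb R^{p+q}$, extend the return map by the disc theorem, and suspend it. The set $\Lambda$ has $p$ positive Lyapunov exponents, so the units alone cannot predict this number.

### B. Dynamical units and their equivalence

A node is *joining* if its indegree is at least two, and *splitting* if its outdegree is at least two. When counting units, a node that is both is first cut in two by an edge labeled $1$, as in Ref. [5].

A *bond* is a path from a joining node to a splitting node whose interior nodes are neither. A *stripex* is a path from the start of a bond to the start of the next bond encountered. Let $b$ be the number of bonds, and put
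$$s=|E|-|N|.$$

**Definition 3.** A **unit decomposition** partitions the edges into disjoint cycles containing all the bonds (the **O-units**), followed by paths (the **S-units**). Each path has its ends on earlier units and is otherwise new. The **order** of an O-unit is its number of bonds, and the unit is *degenerate* if its order exceeds one.

The geometric rule of Ref. [5] selects one such decomposition. The counts below do not depend on that choice.

**Proposition 1.** *There are $b+s$ stripexes, and at least two leave each bond, so $s\ge b$. Every unit decomposition has $s$ S-units, and the orders of its O-units add up to $b$.*

*Proof.* Every cycle contains a joining and a splitting node, since $G$ is strongly connected and is not a cycle. Hence every cycle contains a bond.

Going backwards from each splitting node to the first joining node groups the splitting nodes into trees, one per bond. After leaving such a tree, a path has no further choice before the next bond. The number of stripexes leaving the bond is therefore $1+\sum(\text{outdegree}-1)\ge2$, summed over the tree. The total is $b+s$.

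The O-units have as many edges as nodes, and each S-unit adds one more edge than nodes. ∎

Thus $b$ counts the O-units with their orders. The coincidence between units and stripexes observed in Ref. [5] holds exactly when no O-unit is degenerate.

Once O-units are chosen, strong connectivity supplies the S-units. O-units need not exist, for instance when two bonds are followed only by the same third bond. The small digraphs constructed below all have unit decompositions.

**Definition 4.** To **eliminate** a node $v$ without loops is to delete it and replace each path $i\to v\to j$ by an edge carrying the product of the labels. Dressed digraphs are **equivalent** if they are connected by eliminations and their inverses.

Elimination removes one box from the Poincaré section. Merging cells along a path is the case where $v$ has one ingoing and one outgoing edge. Eliminating all nodes except the starts of the bonds gives the $b\times b$ *bond matrix*, whose entries count stripexes with their twists.

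This relation is *twistwise flow equivalence*: orbit equivalence of the suspended edge shifts, lifting to the double covers defined by the labels. That equivalence is generated by subdividing edges and by replacing $XY$ with $YX$, for matrices with nonnegative coefficients [6, 9, 10]. Both moves come from eliminations, the second through the digraph with matrix $\begin{pmatrix}0&X\\Y&0\end{pmatrix}$. Conversely, a change of section is such an equivalence.

**Definition 5.** The **signature** of $G$ is $(\varepsilon,M,\Delta)$, where
$$M=R^{N}/(I-A)R^{N},\qquad \Delta=\det(I-A),$$
and $\varepsilon=1$ if some cycle has label product $t$, while $\varepsilon=0$ otherwise. The $R$-module $M$ is taken up to isomorphism. We write $M_\pm=\operatorname{coker}(I-A_\pm)=M/(t\mp1)M$.

Taking the Schur complement of an invertible diagonal entry preserves the cokernel and divides the determinant by that entry. An elimination does this with the entry $1$, so it preserves the signature.

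If $\varepsilon=0$, conjugation by a diagonal matrix with entries $1$ and $t$ removes all twists. Then $M=M_+\otimes R$ and $\Delta$ is an integer.

We use three published results.

* **Franks [8].** Digraphs with $\varepsilon=0$ are equivalent if and only if $M_+$ and $\Delta$ agree.
* **Boyle and Sullivan [10].** Digraphs with $\varepsilon=1$ are equivalent if and only if their matrices $I-A$, enlarged by identity blocks, are related by elementary row and column additions over $R$.
* **$SK_1(R)=0$ [13].** A matrix over $R$ with determinant $1$ becomes a product of elementary matrices after an identity block is added.

## III. TOWARDS MINIMAL TEMPLEXES

### A. A complete signature

We first show how to turn a matrix into a digraph without enlarging it.

**Lemma 1.** *Let $L$ be an $n\times n$ matrix over $R$, with $n\ge2$ and $L_+\ne0$. Some dressed digraph with $n$ bonds and $n$ nondegenerate O-units has signature $(1,\operatorname{coker}L,\det L)$. If $L$ has integer entries, the same holds for $(0,\operatorname{coker}L,\det L)$.*

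*Proof.* Adding a multiple of $1+t$ times one row or column to another leaves $L_-$ unchanged. On $L_+$ it performs any such addition with an even multiplier.

Take a nonzero entry $(i,j)$ of $L_+$. Use column $j$ to make the other entries of row $i$ negative, then use another column to make entry $(i,j)$ negative. Add large multiples of row $i$ to the other rows, and finally a large multiple of one of them to row $i$.

This achieves $-L_+>|L_-|$ entrywise. Every entry of $A=I-L$ is then $a+ct$ with $a,c\ge1$. The digraph of $A$ has $n$ bonds, each with a stripex returning to itself, and $\varepsilon=1$. For the last assertion, use integer multipliers throughout. ∎

**Theorem 1.** *Two dressed digraphs are equivalent if and only if their signatures agree, and this can be decided in polynomial time. The signatures that occur are $(1,\operatorname{coker}L,\det L)$ for any square $L$ over $R$, and $(0,\operatorname{coker}L,\det L)$ for any square integer $L$, with cokernels taken over $R$.*

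*Proof.* Invariance was shown above. The case $\varepsilon=0$ is Franks' theorem, and the range follows from Lemma 1 applied to $L\oplus1$.

Suppose that the signatures agree and $\varepsilon=1$. Enlarge the two matrices $I-A$ to matrices $L,L'$ of equal size. Proposition 2 (Appendix A) gives $PL=L'Q$ with $P,Q$ invertible over $R$.

If $\Delta_+\neq0$, then $\det P_+=\det Q_+$. If $\Delta_+=0$, choose an integer row $w$ and an integer column $z$ with $wL_+=0$ and $wz=1$. The matrix $I-2zw$ fixes $L_+$, is congruent to $I$ modulo 2, and has determinant $-1$. Multiplying $P_+$ on the right by it, if necessary, again gives $\det P_+=\det Q_+$.

Do the same for the other sign. Now $\det P=\det Q=u$ with $u^2=1$. The matrices $P\oplus u$ and $Q\oplus u$ have determinant $1$ and relate $L\oplus1$ to $L'\oplus1$. Since $SK_1(R)=0$, the Boyle–Sullivan theorem applies.

By Proposition 2, comparing the modules requires the Smith forms of $L_\pm$ and $L'_\pm$, followed by one isomorphism test for quiver representations over $\mathbb F_2$. Both tasks take polynomial time [14], as does computing $\varepsilon$ and $\Delta$. ∎

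The groups $M_\pm$ cannot replace $M$. The matrices $\operatorname{diag}(2,4)$ and $\operatorname{diag}(3-t,3+t)$ both have determinant $8$ and $M_\pm=\mathbb Z/2\oplus\mathbb Z/4$. Only the second cokernel has an element of order $8$.

### B. The signature of a flow

Two flows are *equivalent near their invariant sets* if a homeomorphism between neighborhoods maps $\Lambda$ to $\Lambda'$ and preserves oriented orbits.

**Theorem 2.** *Consider horseshoe flows of a fixed type $(p,q)$.*

*(a) A function of dressed digraphs takes equal values on all digraphs describing the same set $\Lambda$ of the same flow if and only if it depends only on the signature.*

*(b) If $p,q\ge2$, two such flows are equivalent near their invariant sets if and only if their signatures agree. If $p\ge2$ and $q=1$, the same holds with neighborhoods taken inside the unstable sets.*

*Proof.* Near $\Lambda$, the set $\Lambda^u$ is locally a product of an open $(p+1)$-ball and a totally disconnected set. An equivalence preserves $\Lambda^u$ near $\Lambda$, and hence these local leaves. It therefore lifts to their orientation cover along $\Lambda$, which is the cover defined by the labels. So equivalent flows have equal signatures; this is the invariance argument of Refs. [7, 9].

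Next, let $G'$ come from $G$ by an elimination. Any flow described by $G$ is also described by $G'$: omit the box, and use $\alpha_e\alpha_f$ and $\omega_f\omega_e$ for the path $ef$. Such a flow exists, so Theorem 1 gives (a).

For (b), it now suffices to compare two flows described by the same $G$. Since $p\ge2$, the disc theorem gives diffeomorphisms $f_i$ of $B^p$, equal to the identity on the boundary, with $f_i\alpha_e=\alpha'_e$ for all $e$ leaving $i$.

Consider families $h=(h_i)$ of continuous self-maps of $B^p$ fixing the boundary pointwise. Define
$$(Th)_i=\begin{cases}\alpha'_e\,h_j\,\alpha_e^{-1}&\text{on }\alpha_e(B^p),\quad e:i\to j,\\ f_i&\text{elsewhere.}\end{cases}$$
The formulas agree on the boundaries of the small balls, and $T$ is a contraction in the uniform metric. Its fixed point satisfies $h_i\alpha_e=\alpha'_eh_j$.

Exchanging the two flows and using $f_i^{-1}$ gives a family $h'$. The composite $h'h$ is the identity outside the small balls and commutes with the $\alpha_e$. Its distance $\delta$ from the identity thus satisfies $\delta\le\lambda\delta$ for some $\lambda<1$, so $\delta=0$. The same holds for $hh'$. Hence the $h_i$ are homeomorphisms.

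If $q\ge2$, the same argument gives homeomorphisms $k_i$ of $B^q$ with $k_j\omega_e=\omega'_ek_i$. The maps $h_i\times k_i$ conjugate the return maps, and they extend along the flow tubes to an equivalence $U\to U'$.

If $q=1$, the set $\Lambda^u$ meets box $i$ in $B^p\times Z_i$, where $Z_i$ is parametrized homeomorphically by the infinite paths ending at $i$. Take for $k_i:Z_i\to Z'_i$ the map that preserves this path. ∎

Part (a) says that no finer taxonomy of these flows can be built from dressed digraphs. Part (b) says that, for hyperchaos, replacing a digraph by a minimal one loses nothing about the unstable set near $\Lambda$. When $q\ge2$, it loses nothing about the surrounding flow either.

### C. The least number of O-units

Let $b_{\min}$ and $s_{\min}$ be the least values of $b$ and $s$ in a class. Write $\mu$ for the least number of generators of an abelian group, and put
$$m=\max\{\mu(M_+),\mu(M_-)\},\qquad r=\operatorname{rank}M_+ .$$

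**Theorem 3.** *One has $b_{\min}=1$ if and only if $m\le1$ and $1-\Delta=a+ct$, where $a,c\ge0$, $a+c\ge2$, and $c>0$ exactly when $\varepsilon=1$. In every other class,*
$$b_{\min}=\max\{2,\;m,\;r+1\}.$$
*The minimum is attained by a digraph with $b_{\min}$ nondegenerate O-units.*

*Proof.* Let $A$ be a bond matrix of size $b$. It presents $M_\pm$ with $b$ generators, so $b\ge m$. The rows of $A_+$ sum to at least two, so $I-A_+\neq0$ and $r\le b-1$. If $b=1$, then $A=1-\Delta$ has the stated form.

Conversely, for each $n\ge\max\{1,m\}$, Proposition 3 (Appendix B) gives an $n\times n$ matrix with cokernel $M$. After one row is multiplied by an invertible element, its determinant is $\Delta$. When $\varepsilon=0$, an integer diagonal matrix does this.

Taking $n=1$ shows that $m\le1$ implies $M=R/\Delta R$. Under the stated conditions, one bond with $a$ untwisted and $c$ twisted stripexes then has the right signature.

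Otherwise take $n=\max\{2,m,r+1\}$. The matrix $L_+$ has rank $n-r>0$, so Lemma 1 applies. In both cases Theorem 1 places the new digraph in the class. ∎

### D. The least number of S-units

Let $H\ge1$ be the larger of the orders of the torsion subgroups of $M_+$ and $M_-$. When $\Delta_+\Delta_-\ne0$, this is $\max\{|\Delta_+|,|\Delta_-|\}$.

**Theorem 4.** *There is an absolute constant $c_0$ such that, for every class and every integer $\ell\ge3$,*
$$\max\{b_{\min},\ \log_2H-1\}\ \le\ s_{\min}\ \le\ \Big(1+\frac{c_0}{\ell}\Big)\log_2H+c_0\,2^{\ell}\,b_{\min}.$$
*The upper bound is met by a digraph having a unit decomposition.*

Taking $\ell=3$ shows that $s_{\min}$ lies within universal constant factors of $b_{\min}+\log_2H$. Letting $\ell$ grow slowly gives
$$s_{\min}=(1+o(1))\log_2H\qquad\text{whenever } b_{\min}=o(\log H).$$

*Proof of the lower bound.* Proposition 1 gives $s\ge b$.

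Form a bipartite multigraph on the rows and columns of $I-A$, with one edge for each diagonal entry of $I$ and one for each edge of $G$. It is connected, so its cycle space over $\mathbb F_2$ has dimension $(|N|+|E|)-2|N|+1=s+1$.

A minor of $I-A_\pm$ is a sum of terms $\pm1$, one for each perfect matching between its rows and its columns. Any two of these matchings differ by an element of the cycle space. Each minor therefore has modulus at most $2^{s+1}$. The order of the torsion of $M_\pm$ is the greatest common divisor of the largest nonzero minors, or $1$ if there are none. Hence $H\le2^{s+1}$. ∎

*Proof of the upper bound.* We temporarily allow arbitrary edge weights in $R$, and keep track of the cokernel and determinant of $I-A$. Put $n=b_{\min}$ and $h=\lfloor\ell^{-1}\log_2H\rfloor$. All implied constants are absolute. Assume first that $\varepsilon=1$.

*Step 1: a sparse presentation.* Proposition 3 gives an $n\times n$ matrix $L$ with cokernel $M$ and $L_\pm=C_\pm D_\pm$. Round down the entries of $D_\pm/2$ to obtain $D'_\pm$. Then
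$$L=J+(1+t)\,C_+D'_++(1-t)\,C_-D'_-,$$
where $J$ is a diagonal matrix of zeros and ones.

Take $n$ terminal nodes, with loops representing $I-J$. Add an isolated node with loop weight $1-u$, where $u$ is invertible and $u\det L=\Delta$.

*Step 2: multiplication networks.* We use Brauer's addition chains [15], read as digraphs [16]. For each sign, and each nonzero entry $a$ of $D'_\pm$ in position $j$, write
$$a=\sum_{i=0}^{\rho}a_i2^{\ell i},\qquad 0\le a_i<2^\ell,\quad a_\rho\neq0.$$
Create the following nodes and edges. Weights are $1$ unless specified.

- Nodes $x_1,\dots,x_{2^\ell-1}$, with edges $x_{c-1}\to x_c$ and $x_1\to x_c$ for $c\ge2$. There are then $c$ paths from $x_1$ to $x_c$.
- Nodes $y_\rho,\dots,y_0$, with an edge $x_{a_i}\to y_i$ whenever $a_i\ne0$, and an edge from $y_0$ to terminal $j$.
- *Heavy* edges $y_i\to y_{i-1}$ of weight $2^{\ell-1}(1\pm t)$.
- An edge of weight $-(1\pm t)$ from terminal $i$ to $x_1$ whenever $(C_\pm)_{ij}=1$.

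Since $(1\pm t)^2=2(1\pm t)$, each heavy edge acts here as multiplication by $2^\ell$. Eliminating the networks therefore leaves the matrix $I-L$ on the terminals. The product of the nonzero entries of $D_\pm$ is at most $H$, so there are at most $h$ heavy edges of each sign.

*Step 3: sharing between the signs.* This step avoids paying for $M_+$ and $M_-$ separately. Pair a heavy edge $i\to j$ of sign $+$ with a heavy edge $i'\to j'$ of sign $-$. Replace the pair by two new nodes $z,z'$ and the edges
$$i\xrightarrow{1+t}z,\qquad i'\xrightarrow{1-t}z,\qquad z\xrightarrow{2^{\ell-2}}z',\qquad z'\xrightarrow{1+t}j,\qquad z'\xrightarrow{1-t}j'.$$
Eliminating $z,z'$ restores both heavy edges. The cross terms vanish because $(1+t)(1-t)=0$. Treat an unpaired edge in the same way, omitting its partner.

Write the small weights as parallel edges of weights $\pm1,\pm t$. We now have $\nu=O(2^\ell n+h)$ nodes and $O(\nu)$ such edges. There are also at most $h$ node-disjoint edges $z\to z'$ of weight $2^{\ell'}$, with $1\le\ell'\le\ell$.

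When $\varepsilon=0$, we reach the same situation without using $t$. Start from an integer diagonal matrix with cokernel $M$ and determinant $\Delta$. Give each terminal a loop of weight $1$. For each nonzero entry $d$, attach the network for $|d|$ from its terminal back to itself, with entering weight $-\operatorname{sign}d$ and heavy weight $2^\ell$. Subdivide each heavy edge twice, keeping its weight on the middle part.

*Step 4: positive labels.* Adding two parallel edges of weights $g$ and $-g$ does not change the matrix. Add such pairs with $g=1$ along a cycle through all nodes, as a loop at every node, and from each $z'$ back to its $z$. If $\varepsilon=1$, also add a pair of loops with $g=t$. Add one more pair with $g=1$ if needed to make the number of negative edges even.

Replace each negative edge $i\to j$, of weight $-g$, by a path $i\xrightarrow{g}v\xrightarrow{1}j$ through a new node carrying two loops labeled $1$. The diagonal entry of $I-A$ at $v$ is $-1$. Its Schur complement restores the weight $-g$ and changes the sign of the determinant. These sign changes cancel in pairs.

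Finally, replace each edge of weight $2^{\ell'}$ by a chain of $\ell'$ double edges.

The result is a dressed digraph with the required signature. Each chain contributes $\ell'+1$ to $|E|-|N|$, so
$$s\le(\ell+1)h+O(\nu)\le\log_2H+O\big(\ell^{-1}\log_2H+2^\ell n\big).$$
Each chain closes up through its edge $z'\to z$, and every other node has a loop. These disjoint cycles cover all nodes, so they serve as O-units. Theorem 1 completes the proof. ∎

The lower bound cannot be raised as an integer bound. Arrange $s$ bonds in a ring, each joined to the next by two stripexes, and twist both stripexes of one pair. Then $\Delta=1-2^st$ and $H=2^s+1$, so $s_{\min}=s=\lceil\log_2H\rceil-1$.

## IV. MINIMAL FORMS FOR SOME CHAOTIC ATTRACTORS

We take the digraphs from Ref. [5]. Two observations settle the small cases.

- With one bond, $\Delta_+=-s$.
- With $b=s=2$, the bond matrix is $A_+=\begin{pmatrix}2-x&x\\y&2-y\end{pmatrix}$ with $x,y\in\{1,2\}$. Hence $\Delta_+=1-x-y$.

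Thus $s=1$ forces $\Delta_+=-1$, and $s\le2$ forces $|\Delta_+|\le3$.

### A. The Lorenz attractor

The bond matrix is $\begin{pmatrix}1&t\\t&1\end{pmatrix}$, with signature $(0,0,-1)$. The matrix $(2)$ has the same signature. Hence $b_{\min}=s_{\min}=1$, against two of each after merging. This recovers the two-strip template of Ref. [1].

### B. The spiral and funnel Rössler attractors

The spiral attractor has $A=(1+t)$ and signature $(1,0,-t)$. Its minimal counts equal those of the Lorenz attractor, but the signatures differ. The funnel attractor has $A=(2+t)$ and $\Delta_+=-2$. Both digraphs are already minimal.

A funnel with $n$ strips has one bond and $n-1\le H\le n+1$. Merging leaves $n-1$ S-units, whereas Theorem 4 gives $s_{\min}=(1+o(1))\log_2n$.

### C. The Burke and Shaw attractor

Each of the two bonds is joined to the other by two stripexes, so $\Delta_+=-3$ and $s_{\min}=2$. Eliminating one bond gives $b_{\min}=1$. A digraph with one bond must have $s=3$, so the two minima cannot be attained together.

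### D. The four-dimensional attractor

There is one bond and five stripexes. The twists reported on nodes 14, 34 and 40 give $A=(3+2t)$, with four S-units. Since $3+2t=1+(1+t)^2$, this digraph is obtained by an elimination from
$$\begin{pmatrix}1&1+t\\1+t&0\end{pmatrix},$$
which has three S-units. As $\Delta_+=-4$, we conclude that $s_{\min}=3$.

### E. The Deng toroidal attractor

There is one bond and three stripexes, so $\Delta_+=-2$. The digraph of Ref. [5] is minimal, with $b_{\min}=1$ and $s_{\min}=2$.

## V. CONCLUSION AND DISCUSSION

The signature is the finest invariant of horseshoe flows available from a dressed digraph. For hyperchaos, it classifies the flow on the unstable set near $\Lambda$, and on a full neighborhood when there are at least two contracting directions. Two integer Smith forms, together with $\varepsilon$ and $\Delta$, give the least number of O-units. They also give the least number of S-units up to a universal factor.

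These results concern all the orbits allowed by the digraph, as is usual for templates. An observed attractor may realize only some of them. The equivalence does not retain the homology of a particular cell complex or the knotting of orbits. For $p=1$, which includes the examples of Section IV, it also forgets the order of the strips. Only part (a) of Theorem 2 applies in that case.

An exact formula for $s_{\min}$ remains open. So does the trade-off between the two kinds of units that appears in the Burke and Shaw attractor.

## APPENDIX A: MATRICES WITH ISOMORPHIC COKERNELS

A bar denotes reduction modulo 2. For an $n\times n$ integer matrix $X$, put $W=\ker\bar X$ and $V=\operatorname{coker}\bar X$. For $k\ge1$, define the Bockstein relation
$$\beta_k(X)=\{(\bar x,[\bar y]) : x,y\in\mathbb Z^n,\ Xx=2^ky\}\subset W\times V .$$

Suppose $X=\operatorname{diag}(d_i)$, and let $v_i$ be the 2-adic valuation of $d_i$, with $v_i=\infty$ if $d_i=0$. Both $W$ and $V$ have as a basis the $e_i$ with $v_i\ge1$. In these coordinates, $(x,y)\in\beta_k$ exactly when
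$$x_i=0\ \ (v_i<k),\qquad x_i=y_i\ \ (v_i=k),\qquad y_i=0\ \ (v_i>k).\tag{A1}$$

By the Smith form, the following holds for any $X$. The domains $W_k$ of the $\beta_k$ decrease from $W_1=W$, and their ranges $V_k$ increase from $V_0=0$. Each $\beta_k$ amounts to an isomorphism $W_k/W_{k+1}\to V_k/V_{k-1}$. The relations are constant once $k$ exceeds all finite valuations.

**Lemma 2.** *Let $X,X'$ be $n\times n$ integer matrices with isomorphic cokernels. Suppose $\bar P,\bar Q\in GL_n(\mathbb F_2)$ satisfy $\bar P\bar X=\bar X'\bar Q$ and carry each $\beta_k(X)$ onto $\beta_k(X')$. Then they lift to $P,Q\in GL_n(\mathbb Z)$ with $PX=X'Q$.*

*Proof.* By the Smith form, we may assume $X=X'=D=\operatorname{diag}(d_i)$. The hypotheses and (A1) give
$$\bar P_{ij}=0\ \ (v_i>v_j),\qquad \bar Q_{ij}=0\ \ (v_i<v_j),\qquad \bar P_{ij}=\bar Q_{ij}\ \ (v_i=v_j<\infty).$$

General linear groups over $\mathbb F_2$ are generated by the transvections $T_{ij}=I+E_{ij}$, $i\ne j$. The group of pairs above is therefore generated by

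- $(T_{ij},I)$ for $v_i<v_j$, and $(I,T_{ij})$ for $v_i>v_j$;
- $(T_{ij},T_{ij})$ for $v_i=v_j<\infty$;
- both $(T_{ij},I)$ and $(I,T_{ij})$ for $v_i=v_j=\infty$.

The last generators lift directly, since $E_{ij}D=DE_{ij}=0$. For the others, put $g=\gcd(d_i,d_j)$. The pair
$$P=I+(d_i/g)E_{ij},\qquad Q=I+(d_j/g)E_{ij}$$
satisfies $PD=DQ$ and has the required reduction. ∎

For a matrix $L$ over $R$, the matrices $L_+$ and $L_-$ share the spaces $W$ and $V$. Call these spaces, together with both families $\beta_k(L_\pm)$, the *gluing datum* of $L$. It is unchanged by adding identity blocks. With the projections of each relation to $W$ and $V$, it forms a quiver representation over $\mathbb F_2$.

**Proposition 2.** *For $n\times n$ matrices $L,L'$ over $R$, the following are equivalent.*

1. *$PL=L'Q$ for some $P,Q\in GL_n(R)$.*
2. *$\operatorname{coker}L\cong\operatorname{coker}L'$.*
3. *$\operatorname{coker}L_\pm\cong\operatorname{coker}L'_\pm$ for both signs, and the gluing data are isomorphic.*

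*Proof.* Clearly 1 implies 2.

Assume 2. The integer cokernels agree, being quotients of the modules. The ring $\mathbb Z_{(2)}[t]/(t^2-1)$ is local. Over a Noetherian local ring, matrices of equal size with isomorphic cokernels are equivalent, by uniqueness of minimal presentations [17]. This gives $P,Q$ over that ring. Their reductions modulo 2 are the same for both signs. They preserve the $\beta_k$, because odd denominators can be cleared. Hence 3 holds.

Assume 3. Extend the given map $W\to W'$ to some $\bar Q\in GL_n(\mathbb F_2)$. The rule $\bar Lx\mapsto\bar L'\bar Qx$ is an isomorphism between the images. Extend it to a matrix $\bar P$ inducing the given map $V\to V'$.

Apply Lemma 2 to each sign. The two lifts of $\bar P$ are congruent modulo 2, and so are those of $\bar Q$. They therefore define the invertible matrices over $R$ required in 1. ∎

## APPENDIX B: A SPARSE NORMAL FORM

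The next lemma is in the spirit of the string and band classification of modules [18]. Its proof uses the refinement of flags familiar from zip data [19].

Call an invertible matrix *thin* if its nonzero entries form a forest in the bipartite graph of rows and columns, and the same is true of its inverse. Thinness is preserved by inversion, by permuting rows or columns, and by taking direct sums or summands.

An invertible companion matrix is thin, since it and its inverse each have at most one column with several nonzero entries. A thin $w\times w$ matrix over $\mathbb F_2$, read as an integer matrix, has fewer than $2w$ ones. Its determinant is $\pm1$, because a forest has at most one perfect matching.

**Lemma 3.** *Consider finitely many finite-dimensional spaces over a field, each with a left flag and a right flag. Call the nonzero successive quotients* layers*. Suppose the left layers of the whole family are matched bijectively with its right layers by isomorphisms, with direct sum $\varphi$. Then the spaces have bases, adapted to both flags, in which $\varphi$ is thin.*

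*Proof.* For a space with increasing flags $F_i$ and $F'_j$, put
$$X_{ij}=(F_i\cap F'_j)/(F_{i-1}\cap F'_j+F_i\cap F'_{j-1}).$$
Each flag induces a filtration on the layers of the other, with quotients $X_{ij}$.

Suppose that the left and right layers have bases adapted to these filtrations, and that they induce the same basis on every $X_{ij}$. Then they lift to a basis of the space adapted to both flags. Indeed, let $x,x'\in F_i\cap F'_j$ represent corresponding left and right basis vectors. Write $x-x'=a+a'$ with $a\in F_{i-1}\cap F'_j$ and $a'\in F_i\cap F'_{j-1}$. The vector $x-a=x'+a'$ lifts both.

It remains to find such bases of the layers with $\varphi$ thin. We use induction on the total dimension minus the number of left layers.

*Case 1: every left layer contains just one nonzero $X_{ij}$.* By counting, so does every right layer. Thus $\varphi$ permutes the nonzero $X_{ij}$. On each cycle of this permutation, put the return map in rational canonical form and transport that basis around the cycle. Up to permutations, $\varphi$ is then a direct sum of companion and identity matrices.

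*Case 2: some left layer contains several.* Form a new family whose spaces are the left layers $Y$. Give $Y$ its induced filtration as left flag. As right flag, give it the pullback by $\varphi$ of the induced filtration on $\varphi(Y)$.

The new left layers and the new right layers are both identified with the nonzero $X_{ij}$. Match them through these identifications. The total dimension is unchanged and there are more layers, so the induction hypothesis applies.

It gives bases of the old left layers and, through $\varphi$, bases of the old right layers. The two bases induced on each $X_{ij}$ differ by a thin matrix. Change the bases of the right layers by these matrices, so that the induced bases agree. The matrix of $\varphi$, previously the identity, is now thin. ∎

**Proposition 3.** *Let $L^0$ be a square matrix over $R$ with cokernel $M$, and let $n\ge\max\{1,\mu(M_+),\mu(M_-)\}$. There is an $n\times n$ matrix $L$ over $R$, with cokernel $M$, such that $L_\pm=C_\pm D_\pm$ and:*

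- *$D_\pm$ is diagonal and nonnegative, with cokernel $M_\pm$ and with its even entries first;*
- *$C_\pm=C^0_\pm\oplus I$, where $C^0_\pm$ corresponds to the even entries;*
- *$C_\pm$ is a matrix of zeros and ones, with determinant $\pm1$ and fewer than $2n$ ones.*

*Moreover, $\det L^0=u\det L$ for an invertible $u\in R$.*

*Proof.* For each sign, the gluing datum of $L^0$ gives a flag on $W$, a flag on $V$, and isomorphisms between their layers of finite level $k$. The remaining layers $\bigcap W_k$ and $V/\bigcup V_k$ both have dimension $\operatorname{rank}M_\pm$. Give them level $\infty$ and match them by any isomorphism.

Use the $+$ flags as the left flag of $W$ and the right flag of $V$. Use the $-$ flags as the left flag of $V$ and the right flag of $W$, with the inverse isomorphisms. Lemma 3 gives bases of $W$ and $V$ in which the isomorphisms of each sign form a thin matrix $C^0_\pm$. Read it as an integer matrix.

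Choose a nonnegative diagonal presentation $D_\pm$ of $M_\pm$ of size $n$. For $1\le k\le\infty$, its number of entries of valuation $k$ equals the dimension of the layer of level $k$. We can therefore order it so that the valuation of its $j$th entry is the level, for that sign, of the $j$th basis vector of $W$. The odd entries come last.

Put $L_\pm=(C^0_\pm\oplus I)D_\pm$. Both matrices reduce to $0\oplus I$ modulo 2, so they define a matrix $L$ over $R$. By (A1), its gluing datum is that of $L^0$. Proposition 2, applied after adding identity blocks, gives $\operatorname{coker}L\cong M$ and the statement about determinants. ∎

## REFERENCES

[1] J. S. Birman and R. F. Williams, Topology **22**, 47 (1983).

[2] C. Letellier, N. Stankevich and O. E. Rössler, Int. J. Bifurcation Chaos **32**, 2230004 (2022).

[3] G. D. Charó, C. Letellier and D. Sciamarella, Chaos **32**, 083108 (2022).

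[4] D. Sciamarella, "Functorial invariants for chaos topology from data," arXiv:2602.18463.

[5] C. Mosto, G. D. Charó, C. Letellier and D. Sciamarella, "Templex-based dynamical units for a taxonomy of chaos," arXiv:2602.01575.

[6] W. Parry and D. Sullivan, Topology **14**, 297 (1975).

[7] R. Bowen and J. Franks, Ann. of Math. **106**, 73 (1977).

[8] J. Franks, Ergodic Theory Dynam. Systems **4**, 53 (1984).

[9] M. C. Sullivan, Ergodic Theory Dynam. Systems **17**, 1437 (1997).

[10] M. Boyle and M. C. Sullivan, Proc. London Math. Soc. **91**, 184 (2005).

[11] R. M. Guralnick and L. S. Levy, "Presentations of modules when ideals need not be principal," Illinois J. Math. **32**, 593 (1988).

[12] R. S. Palais, Proc. Amer. Math. Soc. **11**, 274 (1960); M. W. Hirsch, *Differential Topology* (Springer, 1976), Chap. 8.

[13] R. Oliver, *Whitehead Groups of Finite Groups* (Cambridge University Press, 1988).

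[14] R. Kannan and A. Bachem, SIAM J. Comput. **8**, 499 (1979); P. A. Brooksbank and E. M. Luks, J. Algebra **320**, 4020 (2008).

[15] A. Brauer, Bull. Amer. Math. Soc. **45**, 736 (1939).

[16] D. E. Knuth and C. H. Papadimitriou, Bull. EATCS **13**, 2 (1981).

[17] D. Eisenbud, *Commutative Algebra with a View Toward Algebraic Geometry* (Springer, 1995), Theorem 20.2.

[18] I. M. Gelfand and V. A. Ponomarev, Russian Math. Surveys **23**(2), 1 (1968); L. S. Levy, J. Algebra **71**, 62 (1981).

[19] R. Pink, T. Wedhorn and P. Ziegler, Doc. Math. **16**, 253 (2011).
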